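\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nil}{$\emptyset$}

\begin{document}

\title[Total Milnor number $21$]{Supersingular $K3$ surfaces of total Milnor number $21$, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada found by a computer search all configurations of rational double points of total Milnor number $21$ on supersingular $K3$ surfaces, with their degrees and Artin invariants. We derive the same list by hand. The problem splits into independent problems, one for each prime, and these are decided by Legendre symbols and the dimensions of short linear codes.
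\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over an algebraically closed field of characteristic $p$, and let $X\to Y$ be the contraction, onto a normal projective surface, of a configuration of $(-2)$-curves of $ADE$-type $R$. The rank of $R$ is the total Milnor number of $Y$, and it is at most $21$. Suppose that it equals $21$. Then $X$ is supersingular, and its Picard lattice has discriminant $-p^{2\sigma}$, where $\sigma$ is the Artin invariant. The classes orthogonal to the contracted curves are the multiples of one class, whose self-intersection we call $n$. For instance, Dolgachev and Kondo \cite{DK} realized $R=7A_3$ with $n=4$, and $R=21A_1$ with $n=2$, for $p=2$ and $\sigma=1$.

Following Shimada \cite{S1}, we call $(R,n,\sigma)$ an \emph{RDP-triple} when $\rank R=21$, $n$ is positive and even, and $1\le\sigma\le10$. It is \emph{geometrically realizable in characteristic $p$} if it comes from a contraction as above. We give a new proof of the main theorem of \cite{S1}.

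\begin{theorem}[Shimada]\label{thm:main}
The RDP-triples that are geometrically realizable in characteristic $p$ are exactly those listed under $p$ in Table {\rm RDP} of \cite{S1}.
\end{theorem}

That table has $794$ rows. Theorem~\ref{thm:list} describes the same list in compressed form. The following consequence will be explained by Propositions~\ref{prop:local} and~\ref{prop:codes}.

\begin{corollary}
The type $R$ determines $p$, and for fixed $R$ and $n$ the possible values of $\sigma$ form an interval.
\end{corollary}

The proof in \cite{S1} reduces the problem to $20169$ candidates $[R,n,p]$. After discarding some, it enumerates by machine the isotropic subgroups of their discriminant forms and counts the roots of the resulting overlattices. We avoid this enumeration by three observations.
\begin{enumerate}
\item The absence of new roots can be tested one prime at a time.
\item The polarization can be eliminated from the local problems. A Legendre symbol then locates $p$.
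\item At each prime, only the largest dimension of a certain code matters. An average of weights bounds it from above, and one example bounds it from below.
\end{enumerate}
Some inspection of cases remains. It is recorded in four tables at the end of the paper, and we say how each entry is checked by hand. No result of \cite{S1} is used.

The translation into lattice theory in \S\ref{sec:picard} is the one in \cite{S1}. Local invariants were used for ranks at most $20$, in odd characteristics not dividing the determinant of $R$, by Shimada \cite{S3} and by Shimada and Zhang \cite{SZ}; their lists also rest on computation. Codes attached to nodes go back to Beauville \cite{B}, and Shimada \cite{S2} classified those of $21A_1$. Codes and overlattices of more general configurations are studied in \cite{Ca, GM, Sc}. The averaging, shortening and residual-code arguments below are standard in coding theory, and Lemma~\ref{lem:split} is in the spirit of Kneser's neighbor method.

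In \S2 we collect the background, and in \S3 we establish the local conditions. They are solved for odd primes in \S4 and for the prime $2$ in \S5. The list is assembled in \S6.

\section{Preliminaries}

We reverse the sign of the intersection form, so that roots have norm $2$. The letter $l$ denotes a prime.

\subsection{Discriminant forms}
An even lattice $L$ has a discriminant form $G_L=L^\vee/L$, with quadratic form $q$ valued in $\Q/2\Z$ and pairing $(\ ,\ )$ valued in $\Q/\Z$. Even overlattices of $L$ correspond to isotropic subgroups $S\subset G_L$, and the overlattice has discriminant form $S^\perp/S$ \cite[Proposition 1.4.1]{N}. We call $S^\perp/S$ the \emph{quotient} by $S$. All of this splits into $l$-parts, denoted by a subscript $l$. We write $H[l]$ for the $l$-torsion of a group $H$.

Call an $l$-primary form \emph{plain} if it is killed by $l$, has even rank, and, when $l=2$, takes integer values. A plain form is a nondegenerate quadratic space over $\F_l$. Its Gauss sum $\sum_x e^{\pi i q(x)}$ is positive if it is split and negative otherwise. By Milgram's formula \cite[Appendix 4]{MH}, the Gauss sum of $G_L$ is $|G_L|^{1/2}e^{\pi i\,\mathrm{sign}(L)/4}$. In particular it is negative in signature $(21,1)$.

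\subsection{The Picard lattice}\label{sec:picard}
The Picard lattice of a supersingular $K3$ surface with invariants $(p,\sigma)$ is even of signature $(21,1)$, and its discriminant form is $p$-primary and plain of rank $2\sigma$. These properties determine the lattice, and all pairs $(p,\sigma)$ with $1\le\sigma\le10$ occur \cite{A2, RS1, RS2, Sh}.

\begin{proposition}\label{prop:lattice}
An RDP-triple $(R,n,\sigma)$ is geometrically realizable in characteristic $p$ if and only if a lattice $L$ with these properties contains a primitive vector $h$ of norm $-n$ such that the roots of $h^\perp$ form a system of type $R$.
\end{proposition}

\begin{proof}
If $h$ is nef, the curves orthogonal to it form an $ADE$-configuration, which can be contracted \cite{A1}. By Riemann--Roch, a root of $h^\perp$ is effective up to sign, hence a combination of these curves. So the configuration and the root system have the same type. Any $h$ of negative norm becomes nef after a change of sign and reflections in roots. Conversely, for a given contraction, $h$ is proportional to the pull-back of an ample class.
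\end{proof}

\subsection{New roots}
Let $Q$ be the root lattice of type $R$, and put $d=\det Q$ and $G=G_Q$. If $M\supset Q$ is an even overlattice, the \emph{norm} of a class in $G_M$ is the least norm of its vectors. We use the norms for irreducible root lattices given in \cite[Chapter 4]{CS}; for example, the class $i\in\Z/m$ of $A_{m-1}$ has norm $i(m-i)/m$. A class is \emph{good} if its norm is one of $4,6,8,\dots$, and a subgroup is good if all its nonzero elements are. Good subgroups of $G$ correspond to even overlattices of $Q$ without new roots.

\begin{lemma}\label{lem:roots}
A subgroup $S\subset G$ is good if every $S_l$ is good.
\end{lemma}

\begin{proof}
The subgroup is isotropic. If its overlattice has a new root, choose in it a minimal root lattice $Q'\supsetneq Q$. By Borel and de Siebenthal \cite{BS}, a maximal proper closed subsystem of full rank spans a sublattice of prime index. Hence $Q'/Q$ lies in some $S_l$, and it contains a class of norm $2$.
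\end{proof}

\section{The local conditions}

In Proposition~\ref{prop:lattice} we have $nd=[L:Q\perp\Z h]^2p^{2\sigma}$. We therefore assume from now on that \emph{$nd$ is a square}.

\subsection{Elimination of the polarization}
Let $P$ be the discriminant form of the rank one lattice $\gen n$. An $l$-primary form $H$ has \emph{defect $\tau$} if $H=E\perp Z$, where $E$ is plain of rank $2\tau$, $Z$ is cyclic of order $|P_l|$, and $Z\cong P_l$ in case $2l^2\mid n$. A \emph{gluing} of $H$ is an isotropic subgroup of $H\perp(-P_l)$ that meets both summands trivially.

\begin{lemma}\label{lem:glue}
Let $M$ be an even overlattice of $Q$, and $H=(G_M)_l$.

{\rm(1)} If a gluing of $H$ has a plain quotient of rank $2\sigma$, then $H$ has defect $\sigma$, or else $2l\mid n$ and $H$ has defect $\sigma-1$.

{\rm(2)} Let $H$ have defect $\tau$. If $2l\mid n$, some gluing has a plain quotient of rank $2\tau+2$. Moreover, either some gluing has a plain quotient of rank $2\tau$, or $\tau=0$ and some gluing has a nonsplit plain quotient of rank $2$.
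\end{lemma}

\begin{proof}
We work over $\Z_l$.

(1) The gluing gives a lattice $L=L_0\perp L_1(l)$, with $L_0$ and $L_1$ even unimodular and $\rank L_1=2\sigma$, in which $h$ is primitive and $M=h^\perp$. If $l\nmid n$, then $h$ splits off and we are done. Let $l\mid n$. If $(h,L)=\Z_l$, then $h$ lies in a unimodular plane $W$. Otherwise $h=lx_0+x_1$ with $x_0\in L_0$ and $x_1$ primitive in $L_1(l)$. Then $2l\mid n$, and $h$ and a suitable vector of $L_1(l)$ span a plane $W(l)\subset lL^\vee$ with $W$ unimodular.

In either case the plane splits off. So $H=E\perp Z$, where $E$ is plain of rank $2\sigma$ or $2\sigma-2$ respectively, and $Z$ is the discriminant form of $\gen{-n\det W}$. If $2l^2\mid n$, then $W$ has a primitive vector of norm divisible by $2l$. It is then hyperbolic, and $Z\cong P_l$.

(2) Suppose that $Z\cong P_l$. Gluing $Z$ to $P_l$ leaves $E$. If $2l\mid n$, gluing $lZ$ to $lP_l$ leaves the sum of $E$ and a split plain form of rank $2$.

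Otherwise $|Z|$ is an odd prime, $2$ or $4$. For $l=2$, the lattice $M$ is the sum of a lattice $\gen{|Z|u}$ and ten even unimodular planes, some scaled by $2$. Such planes have determinant $3\bmod 4$, so $u$ is congruent to the odd part of $n$ modulo $4$. This excludes $|Z|=2$. For $|Z|=4$ it shows that the values of $q$ on generators of $Z$ and $P_2$ differ by $1$.

If $\tau>0$, we can change the decomposition so that $Z\cong P_l$. Indeed, for odd $l$ the space $H$ represents every value, and for $l=2$ we add to the generator of $Z$ an element $e\in E$ with $q(e)=1$. If $\tau=0$, gluing $lZ$ to $lP_l$ leaves an anisotropic plain form of rank $2$.
\end{proof}

Let $T_l$ be the set of defects of quotients of $G_l$ by good subgroups. Call an odd prime $l$ \emph{ramified} if the $l$-part of the discriminant form of $Q\perp\gen{-d}$ has no zero quotient, that is, if its Witt class is nontrivial. This class is the same for all even overlattices of $Q\perp\gen{-n}$, since these lattices are commensurable with $Q\perp\gen{-d}$.

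\begin{proposition}\label{prop:local}
The triple $(R,n,\sigma)$ is geometrically realizable in characteristic $p$ if and only if
\begin{itemize}
\item[(i)] no odd prime $l\ne p$ is ramified, and $p$ is ramified if it is odd;
\item[(ii)] $0\in T_l$ for every $l\neq p$;
\item[(iii)] $\sigma\in T_p$, or else $2p\mid n$ and $\sigma-1\in T_p$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $L$ and $h$ as in Proposition~\ref{prop:lattice}, Milgram's formula shows that $G_L$ is nonsplit, which gives (i). Lemma~\ref{lem:glue}(1), applied to $M=h^\perp$, gives (ii) and (iii).

Conversely, by Lemma~\ref{lem:roots} the good subgroups supplied by (ii) and (iii) define an overlattice $M$ without new roots. Glue $M$ to $\gen{-n}$ by Lemma~\ref{lem:glue}(2). At $p$ we obtain a plain form of rank $2\sigma$. At odd primes $l\ne p$ we obtain $0$, by (i). If $p$ is odd, we obtain at $2$ either $0$ or a nonsplit form. The latter would make the total Gauss sum positive, because the $p$-part is nonsplit. So Proposition~\ref{prop:lattice} applies.
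\end{proof}

\subsection{Reduction to codes}
For an $l$-primary form $H$, put $B(H)=H[l]\cap lH$.

\begin{lemma}\label{lem:rank}
Let $H'$ be the quotient of $H$ by an isotropic subgroup $S$, and put $B=B(H)$. Then $\rank lH'\ge\dim B-2\dim(S\cap B)$. If $S\cap B=0$, then $lS=0$ and $lH'\cong lH$.
\end{lemma}

\begin{proof}
The groups $lH$ and $S_0=S\cap lH$ have ranks $\dim B$ and $\dim(S\cap B)$. The annihilators of $lH$ and $lS^\perp$ are $H[l]$ and $\{x: lx\in S\}$, so $lH/lS^\perp$ is dual to $S_0$. Finally, $lH'$ is $lS^\perp$ modulo a subgroup of $S_0$.
\end{proof}

A \emph{step} replaces $H$ by its quotient by a good subgroup of order $l$ in $B(H)$. A \emph{reduction} of $G_l$ is a form $H$, reached by zero or more steps, for which $lH$ is cyclic. A \emph{code} in $H$ is a good subgroup $C\subset H[l]$ with $C\cap lH=0$. Given a good subgroup $S\subset G_l$, we can make steps inside $S$ for as long as possible. By Lemma~\ref{lem:rank}, every element of $T_l$ is therefore the defect of the quotient of a reduction by a code.

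Fix a reduction $H$, and put $r=\rank H$ and $s=\lfloor r/2\rfloor$. For $l=2$ the number $r$ is odd, because $\rank Q$ is odd. If $lH\neq0$, write $H=H_0\perp\gen g$, where $lH_0=0$ and $g$ has order $l^a>l$. If moreover $l=2$, let $b$ be the involution in $\gen g$, and define $\chi\in H_0$ by $(\chi,x)\equiv q(x)\bmod 1$ for all $x\in H_0$. Let $d'$ be the odd part of $d$.

\begin{proposition}\label{prop:codes}
Let $C$ be a code in $H$. If $lH=0$, then $C^\perp/C$ has a defect if and only if $\ord_l n\le1$. If $lH\ne0$, it has a defect if and only if $\ord_ln=a$, $r$ is odd, and the following holds.
\begin{itemize}
\item For odd $l$: $\gen g\cong P_l$.
\item For $l=2$: $C$ contains $w=\chi+\epsilon b$ for some $\epsilon\in\{0,1\}$, where in case $a\ge3$
\begin{equation}\label{eq:w}
2^aq(g)+2^{a-1}\epsilon\equiv d'\pmod 8 .
\end{equation}
\end{itemize}
The defect is always $s-\dim C$.
\end{proposition}

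\begin{proof}
By Lemma~\ref{lem:rank} and a count of orders, $H'=C^\perp/C$ has rank $r-2\dim C$. The case $lH=0$ follows; for $l=2$ take for $E$ the subgroup on which $q$ is integral.

Otherwise $H'=E\perp\gen z$ with $lE=0$ and $z$ of order $l^a$. In any such decomposition we may take $z=g+e$ with $e\in H_0$. For odd $l$ this gives $\gen z\cong\gen g$. For $l=2$, the form $E$ is plain if and only if $q$ is integral on $H'[2]=(C^\perp\cap H[2])/C$. This means that $\chi\in C+2H$, that is, $\chi+\epsilon b\in C$ for some $\epsilon$. Then $(z,\chi+\epsilon b)=0$ gives $q(e)\equiv\epsilon/2\bmod1$. So for $a\ge3$ the condition $\gen z\cong P_2$ is \eqref{eq:w}.
\end{proof}

We put $w=0$ if $l$ is odd or $lH=0$. Let $c$ be the largest dimension of a code containing $w$. A reduction that meets the conditions above contributes to $T_l$ the interval $[s-c,s]$ if $w=0$, and $[s-c,s-1]$ if $w\ne0$. It also determines $\ord_ln$. It remains to find the reductions and the numbers $c$.

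\section{The odd primes}

\subsection{Ramification}
Let $l$ be odd, and write $m^*$ for the part of an integer $m$ prime to $l$. Let $k$ be the number of components of $R$ whose determinant is divisible by $l$ exactly once, and $d_1$ the product of their determinants. Let $e$ be the number of components $E_6$ if $l=3$, and $e=0$ otherwise. At $l$, the lattices $A_{m-1}$ and $E_6$ have the discriminant forms of $\gen{-m}$ and $\gen3$, and cyclic forms of order $9$ are Witt trivial. So $l$ is ramified if and only if
\begin{equation}\label{eq:symbol}
(-1)^{k/2+e}\,d_1^*\quad(k\text{ even}),\qquad (-1)^{(k+1)/2+e}\,(d/d_1)^*\quad(k\text{ odd})
\end{equation}
is a nonsquare modulo $l$.

\subsection{The primes $l\ge5$}
Here $lG_l=0$ and $r=k$, so we must have $\ord_ln\le1$.

\begin{lemma}\label{lem:five}
If $l\ge5$ is ramified, then $c\ge s-1$. If it is unramified, then $c=s$, except when $l=5$ and the $k$ components are $2A_4$, $3A_4$ or $4A_4$. In these three cases $c<s$.
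\end{lemma}

\begin{proof}
The space $G_l$ has an isotropic subspace of dimension $\ge s-1$, and one of dimension $s$ if $l$ is unramified. The classes of order $l$ of $A_{jl-1}$ have norms $ji(l-i)/l$, and the only sum of such numbers equal to $2$ is $4/5+6/5$. Thus every isotropic subspace is good, unless $l=5$ and $R$ has two components $A_4$.

For $A_9+2A_4$ there is a class of norm $8/5+6/5+6/5=4$. It also serves for $A_9+3A_4$, where $5$ is always ramified. For $5A_4$, the vectors $(1,1,1,1,1)$ and $(0,1,2,3,4)$ span a code. For $kA_4$ with $k=2,3,4$, a subspace of dimension $s$ contains a nonzero class supported on at most three components, and its norm is at most $18/5$. Finally, $5$ is unramified for $2A_4$ and $4A_4$.
\end{proof}

\subsection{The prime $3$}\label{sec:three}
The \emph{weight} of a class is $3/2$ times its norm. The classes of order $3$ have weight $j$ in $A_{3j-1}$ and weight $2$ in $E_6$. The weights of all components add up to some $N\le10$, so the good classes of order $3$ are those of weight $6$ or $9$.

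Only $A_8$ and $A_{17}$ have classes of order $9$. Proposition~\ref{prop:codes} gives the following.
\begin{itemize}
\item For a single $A_8$ no step is possible. We need $r$ odd and $d^*\equiv-1\bmod3$.
\item For $2A_8$ the step by $(3,\pm3)$ is forced. It leaves one cyclic summand, of weight $3$, with $q(g)=16/9$. We need $r$ odd and $d^*\equiv1\bmod 3$.
\item For $A_{17}$ a step removes its $3$-part. The step may be omitted exactly when $r=1$ and $d^*\equiv1\bmod 3$, and then $s=c=0$.
\end{itemize}
We leave this last case aside in the next lemma.

\begin{lemma}\label{lem:three}
We have $c\ge1$ if and only if some set of summands has total weight $6$ or $9$. We have $c\ge2$ if and only if some disjoint sets of summands have total weights $2,2,2,2$ or $3,3,3$. We have $c\ge3$ if and only if the components of $R$ include $9A_2$ or $A_5+8A_2$, and then $c=r-6$.
\end{lemma}

\begin{proof}
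View a code as a ternary code of length $N$, in which a summand of weight $j$ is a coordinate repeated $j$ times. In dimension $2$, the columns of a generator matrix must cover the projective line with multiplicities $(2,2,2,2)$, $(3,3,3,0)$ or $(4,4,1,1)$. The last needs $N=10$, which occurs only for $10A_2+A_1$ and $A_5+8A_2$. In dimension $3$, averaging the weights gives $N\ge9$. Shortening then gives $N\ge10$ if a coordinate is repeated, and $c\le r-6$. Conversely, the intersection of $H[3]\subset\F_3^{12}$ with the ternary Golay code has dimension $\geq r-6$.
\end{proof}

In particular, $c=s$ if and only if $r\le1$ or the weights of the summands are
\begin{equation}\label{eq:three}
\begin{gathered}
(4,2),\ (5,1),\ (2,2,2),\ (3,2,1),\ (4,1,1),\ (4,2,1),\ (4,2,2),\\
(5,1,1),\ (5,2,1),\ (2,2,2,2),\ (2,2,2,1,1).
\end{gathered}
\end{equation}

\subsection{Cores}
The \emph{core} of $R$ is the sum of the components whose determinant is not a power of $2$. Let $\eta\in\{0,1\}$ be the parity of $\ord_2d$. A core of rank at most $18$ can be completed to rank $21$ with either value of $\eta$, and a larger core with only one. Everything in this section depends only on the core and $\eta$.

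Table~1 lists the pairs that satisfy (i), satisfy (ii) at all odd primes, and have $T_p\ne\emptyset$ when $p$ is odd. To obtain it, first choose the components whose determinant has a prime factor $\ge5$; there are $47$ choices. The symbols \eqref{eq:symbol} for $l\ge5$ then depend only on the square class $\delta\in\{1,2,3,6\}$ of the remaining factor of $d$. For $p\neq3$, complete the core so that $c=s$ at $3$, using \eqref{eq:three}. For $p=3$, note that the components $A_2$ and $E_6$ enter the conditions only through $x\bmod4$, where $x=\#A_2+3\,\#E_6$. An example is worked in \S6.

\section{The prime $2$}

\subsection{Types}
Now the \emph{weight} of a class is twice its norm, and the elements of $H[2]$ are called \emph{words}. Good words have weights $8,12,\dots$. We write $D_3$ for $A_3$. The weight is the Hamming weight when the components are represented by \emph{blocks} of binary coordinates as follows.
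\begin{itemize}
\item The block $[k]$ is one coordinate repeated $k$ times. The components $A_{2k-1}$, $E_7$, and $D_m$ with $m$ odd give $[k]$, $[3]$ and $[2]$.
\item The block $D_{2k}$ consists of coordinates $x$, $y$, and $k-1$ copies of $x+y$. Its nonzero words have weights $2,k,k$.
\end{itemize}
The collection of blocks is the \emph{type}, and the total number $N$ of coordinates is its \emph{length}. A block $[k]$ with $k$ even is \emph{long}. The long blocks come from the cyclic summands of order $\ge4$, and they span $B(H)$.

The word $\chi$ is the sum of all blocks $[k]$ with $k$ odd and of the words of weight $2$ in all blocks $D_{4i+2}$. If the only long block is $[2]$, $[6]$ or $[10]$, then $a=2$, and $w$ is whichever of $\chi$, $\chi+b$ has weight divisible by $4$. If it is $[4]$, then \eqref{eq:w} gives $w=\chi$ for $d'\equiv7$ and $w=\chi+b$ for $d'\equiv3\bmod8$, and excludes other $d'$. If it is $[8]$, then \eqref{eq:w} requires $d'\equiv7\bmod 8$. In that case $R$ is $A_{15}+A_6$ or $A_{15}+A_4+A_2$, and $s=0$, $w=0$.

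To \emph{shorten} a code is to keep the words that vanish at one coordinate. This lowers the dimension by at most $1$. One shortening deletes a block $[k]$ or turns $D_{2k}$ into $[2]$, and two delete $D_{2k}$.

\begin{lemma}\label{lem:bound}
A good subgroup of $H[2]$ of dimension $1,2,\dots,8$ requires
\[
N\ge 8,\ 12,\ 14,\ 15,\ 16,\ 18,\ 19,\ 20,
\]
respectively. If it has a word of weight $\ge12$, dimensions $2$ and $3$ require $N\ge14$ and $N\ge15$.
\end{lemma}

\begin{proof}
In dimension $j$ the weights add up to at most $2^{j-1}N$. This settles $j\le5$. If $j=6$ and $N\le17$, it shows that there is a word of weight $8$. Deleting its support and one more coordinate leaves a linear code of length $\le8$, dimension $5$ and minimum weight $\ge3$. This contradicts $2^5\cdot9>2^8$. Shortening settles $j=7,8$.
\end{proof}

The nonzero columns of a generator matrix of a $j$-dimensional code form a multiset in $\mathbb P^{j-1}(\F_2)$. To construct a code, we \emph{place} some of the blocks so as to fill a given multiset. A block $[k]$ goes to a point with multiplicity $k$. A block $D_{2k}$ goes to a line with multiplicities $(k-1,1,1)$, or to a point with multiplicity $2$ or $k$. For $j=2$ the multiplicities $(4,4,4)$, $(2,6,6)$ and $(4,4,8)$ give good words, and only $(4,4,4)$ is possible if $N\le13$. For $j=3$ we number the points $1,\dots,7$ in binary and use the patterns
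\[
\begin{array}{lll}
\mathrm{I}=(2,2,2,2,2,2,2),&\mathrm{II}=(1,3,3,1,1,3,3),&\mathrm{III}=(1,1,1,3,3,3,3),\\
\mathrm{IV}=(0,2,2,2,2,4,4),&\mathrm{V}=(1,1,3,1,3,3,5),&\mathrm{VI}=(0,0,0,4,4,4,4).
\end{array}
\]
If $w\neq0$, it will be the word that vanishes at the points $1,2,3$.

We write the blocks that are not long as a string, in which an odd number $k$ means $[k]$ and an even number $2k$ means $D_{2k}$. Thus $10.3.1$ means $D_{10}$, $[3]$, $[1]$.

\subsection{The reductions}\label{sec:reductions}
We write $g,g',g_i$ for generators of cyclic summands of order $\geq4$, and $b,b',b_i$ for their involutions. Four steps will be needed. Their effect is read off from the norms of the classes of $A_m$ and $D_m$.
\begin{itemize}
\item[(a)] The quotient of $A_{15}$ by $b$ is cyclic of order $4$, with a generator of norm $7/4$. It is a long block $[6]$.
\item[(b)] Take a long block $[6]$ whose generator has norm $u/4$, so that $u=9$ for $A_{11}$ and $u=7$ in (a), and take $D_m$ with $m$ odd. The quotient by $b+b'$ is a block $D_{m+u}$.
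\item[(c)] The quotient of $2A_7$ by $b+b'$ is $\gen{g+g'}\perp\gen{g-g'}$. Each summand is as in (a), but the sum of their involutions has weight $4$.
\item[(d)] Take $A_7$ and two summands of order $4$ with $q(g_i)=u_i/4$. The quotient by $b+b_1+b_2$ is $\gen{g+g_1}\perp\{0,b_2,y,y+b_2\}$, where $y=2g\pm g_1+g_2$. Its order is $32$. Condition \eqref{eq:w} becomes $d'\equiv1\bmod4$ and
\[
w=\chi'+\epsilon_1b_1+\epsilon_2b_2,\qquad 7+2u_i+4\epsilon_i\equiv d'\pmod 8,
\]
if no other block is long. Here $\chi'$ is the word $\chi$ of the other blocks.
\end{itemize}

Call a reduction \emph{ordinary} if it is reached by steps (a) and (b) alone, possibly none. It is then a type with at most one long block.

\begin{lemma}\label{lem:exceptional}
The realizable triples that come from the other reductions are those of Table~{\rm2}.
\end{lemma}

\begin{proof}
If $G_2$ has at most one long block, (a) is the only possible step. Let it have $\beta\ge2$ long blocks, and let $S$ be a good subgroup whose quotient has a defect. By Lemma~\ref{lem:rank}, $\dim(S\cap B(G_2))\ge(\beta-1)/2$. By Lemma~\ref{lem:bound} and $\rank R=21$, the sizes of the long blocks are then among those below.

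\emph{Sizes $(8,2)$, $(6,2)$, $(6,2,2)$.} Only steps (a) and (b) are possible.

\emph{Sizes $(8,2,2)$, $(6,4,2)$.} The only other step is by the sum of the three involutions. For $A_{15}+2A_3$ it leaves a generator with $q=27/16$, whereas $d'=1$. For $A_{11}+A_7+A_3$ it is (d), whereas $d'=3$. Both violate \eqref{eq:w}.

\emph{Sizes $(4,4)$, $(4,4,4)$.} In the first case, after (c) the group $2H$ is not cyclic and no step is possible. The same happens for $3A_7$ after the step by the sum of the three involutions. The remaining possibility is (c) followed by (d), and then $w$ has weight $4$.

\emph{Sizes $(4,2,2)$.} Here $R$ contains $A_7+D_m+D_{m'}$, step (d) is forced, and $y$ has weight $3+(m+m')/2\ge6$. The words not involving $y$ form a hyperplane, whose type is $[2]$, $[2]$ and the other blocks. Since $\eta=1$ and $d'\equiv1\bmod4$, Table~1 leaves the cores $\emptyset$, $A_8$, $A_6+A_2$ for $p=2$, and $A_4$, $2A_2$ for odd $p$.

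For odd $p$, Lemma~\ref{lem:bound} applied to the hyperplane shows that $c=s$ forces $s=1$. Then we need $w=0$ and $m+m'=10$, which gives two entries. For $p=2$, the word $w$ is zero or good for nine types $R$. Those with $s=2$ have a good word. For those with $s\ge3$, the hyperplane has no code larger than $\gen w$ containing $w$, by Lemma~\ref{lem:bound}. Adjoining an isotropic word that involves $y$ gives $c=2$.

\emph{Sizes $(4,4,2)$.} Steps (c) and (b) are forced. They turn $2A_7+D_m$ into $[6]$ and $D_{m+7}$, except that $v+b$ has weight $4$, where $v\in D_{m+7}$ is the word of weight $2$. The words of these two blocks outside $\gen{v,b}$ have weight $\ge5$. So $w$ is zero or good only for $2A_7+D_5+A_2$, $2A_7+D_5+2A_1$ and $2A_7+A_3+4A_1$. The first has $s=1$ and a word of weight $8$. The second has $s=2$ and $w\ne0$. The third has $s=3$, and $w$ spans a code with a word of weight $5+1+1+1$.

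\emph{Sizes $(4,4,2,2)$.} Here $R=2A_7+2A_3+A_1$. Step (c) is forced, and then, by Lemma~\ref{lem:rank}, so are two steps (b). We obtain $2H=0$ and $s=2$, and there is a word of weight $5+2+1$.

\emph{Sizes $(4,2,2,2,2)$.} The steps by $b+b_1+b_2$ and $b+b_3+b_4$ are forced. They leave the generator $g+g_1+g_3$, for which $8q\equiv3\bmod4$. So $d'\ne1$ and $R=A_7+4A_3+A_2$. Then $s=2$ and $w=0$, and $2g+g_1+g_2+b_3$ is good.

\emph{Seven blocks $[2]$.} Here $R=7A_3$, and $S\cap B(G_2)$ is the simplex code. The quotient by it has $a=2$, $s=3$ and $w=0$. With suitable numbering, $(1,1,1,1,0,0,2)$ and $(1,3,0,0,1,1,2)$ span a code in it.

The values of $n$ and $\sigma$ now follow from Propositions~\ref{prop:local} and~\ref{prop:codes}.
\end{proof}

\subsection{Odd characteristic}
\begin{lemma}\label{lem:odd}
Let $R$ have a nonempty core. An ordinary reduction contributes $0$ to $T_2$ if and only if its type is in Table~{\rm3}.
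\end{lemma}

\begin{proof}
We need $c=s$. Comparing each block with its rank gives $2N\le21+r$, that is, $N\le11+s$. Suppose $s\ge3$. Then Lemma~\ref{lem:bound} forces equality, so every component of $R$ contributes to a block. By shortening, no coordinate is repeated more than twice. Thus only $A_1,A_3,D_4,D_6$ occur, and the core is empty.

Let $s=2$. The blocks must fill $(4,4,4)$, with at most one coordinate unused. If two blocks $D_{2k}$ are placed on the line, they are $8.8$, and $[2]$ fills the rest. If one is, the other blocks must fill $(5-k,3,3)$. If none is, the three points are filled by $[4]$, by $3.1$, and by $3.1$ or $8$. This gives the last column of Table~3.

For $s=1$ we need one good word, equal to $w$ if $w\ne0$. For $s=0$ we need $w=0$. This gives the other two columns.
\end{proof}

\subsection{Characteristic $2$}
Put $t=\max(1,s-c)$. By Proposition~\ref{prop:local}, this is the least Artin invariant.

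\begin{lemma}\label{lem:split}
Replace $e$ blocks $D_4$ or $D_6$ of a type by $4A_1$ or $D_4+2A_1$ respectively. If there is a long block, assume that it is $[2]$, and that either $e$ is even or $w\ne0$ in the old type. Then $s-c$ increases by at most $1$.
\end{lemma}

\begin{proof}
Each replacement passes to a sublattice of index $2$ and raises $s$ by $1$. Let $x_1,\dots,x_e$ be the nontrivial cosets. The overlattice defined by an old code corresponds to an isotropic subgroup $C'$ of the new type, whose dimension is larger by $e$. The only words of weight $4$ in $C'$ are the $x_i$. The quotient is unchanged, so $C'$ contains the new $w$, by the proof of Proposition~\ref{prop:codes}. This $w$ is zero, or independent of the $x_i$, or equal to $\sum x_i$ with $e$ even. Hence some linear form on $C'$ is $1$ at every $x_i$ and $0$ at $w$. Its kernel is the required code.
\end{proof}

\begin{lemma}\label{lem:two}
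Let the core and $\eta$ be listed under $p=2$ in Table~{\rm1}, and consider an ordinary reduction for which $w$ is zero or good. If $s\le2$, then $t=1$, except that $t=2$ when $s=2$ and there is no good word. If $s\ge3$, then $t$ is given by Table~{\rm4}.
\end{lemma}

\begin{proof}
The case $s\le2$ is clear. Table~4 contains the types with $s\ge3$ obtained by completing the cores of Table~1. To run through them for a fixed $s$, note that the rank of $A_{2k-1}$ or $D_{2k}$ exceeds its contribution to $r=2s+1$ by $2k-2$, and that of $E_7$ by $6$.

\emph{The bound $c\le s-t$, for $t\ge2$.} Take the type itself, or shorten it at a most repeated coordinate, or delete a largest block $D_{2k}$. Keep $w$ if it survives. Then apply Lemma~\ref{lem:bound}, or observe that no good word is left. This gives the bound for all but four entries. For $4.4$ with $s=8$, and for $4.4$ with long block $[2]$ and $s=7$, delete both blocks $D_4$. For $3$ with long block $[2]$ and $s=7$, delete $[3]$ and $[2]$. For $5.3$ we have $N=13$, and $[5]$ does not fit into $(4,4,4)$.

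\emph{The bound $c\ge s-t$.} If $s-t=1$, use $w$, or any word of weight $8$ if $w=0$. If $s-t=2$, place the blocks on $(4,4,4)$, with the following exceptions. Use $(4,4,8)$ for the entry $10$ with long block $[2]$ and $s=5$. Otherwise use $(2,6,6)$ if $w$ has weight $12$, if a coordinate is repeated five or more times, or for the entry $10.8$. If $s-t=3$, use the pattern named in the table.

Let $s-t\ge4$. An entry followed by a type in parentheses is obtained from that type by Lemma~\ref{lem:split}. Here we use that $6.6.6$ with long block $[2]$ has $c=s=3$, by pattern I. The other entries have $t=1$ and no long block. They come from the glue codes of the Niemeier lattices with root systems $24A_1$, $6D_4$ and $4D_6$, which have dimensions $12$, $6$ and $4$ \cite[Chapter 16]{CS}. One shortens these, and regards the coordinates of $D_6$ as those of $D_4+A_1$, or the coordinates of $D_4$ as those of $3A_1$.
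\end{proof}

\section{The list of RDP-triples}

Propositions~\ref{prop:local} and~\ref{prop:codes} and the results of \S\S4--5 combine to give the following.

\begin{theorem}\label{thm:list}
The RDP-triples that are geometrically realizable in characteristic $p$ are those of Table~{\rm2} and those that satisfy the following conditions.
\begin{enumerate}
\item The core of $R$ and $\eta$ are listed under $p$ in Table~{\rm1}.
\item Steps {\rm(a)} and {\rm(b)} of \S\ref{sec:reductions}, possibly none, lead to a type with at most one long block. For odd $p$, this type is in Table~{\rm3}. For $p=2$, its word $w$ exists and is zero or good.
\item The number $n$ is the squarefree part of $d$, with two changes. If the type has a long block, the $2$-part of $n$ is $8$ for $[4]$, $16$ for $[8]$, and $4$ otherwise. A factor $9$ is added if $R$ has a component $A_8$. It may also be added if $A_{17}$ is the only component of determinant divisible by $3$ and $d/9\equiv1\bmod 3$.
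\item With $r,s,c$ taken at the prime $p$,
\[
\begin{array}{ll}
1\le\sigma\le\lceil r/2\rceil&\text{if }p\ge5,\\
\max(1,s-c)\le\sigma\le\lceil r/2\rceil&\text{if }p=3,\\
t\le\sigma\le s+1&\text{if $p=2$, there is a long block, and $w=0$},\\
t\le\sigma\le s&\text{if $p=2$, otherwise}.
\end{array}
\]
Here $c$ is given by Lemma~\ref{lem:three} and $t$ by Lemma~\ref{lem:two}.\qed
\end{enumerate}
\end{theorem}

Writing this out gives $530$, $156$, $51$, $36$, $10$, $6$, $3$ and $2$ pairs $(R,n)$ for $p=2$, $3$, $5$, $7$, $11$, $13$, $17$ and $19$. For $p=2$, the form $G_2$ has no long block for $267$ pairs, one for $232$, and several for $31$. With their ranges of $\sigma$, these are the rows of Table RDP of \cite{S1}, which we do not reprint. This proves Theorem~\ref{thm:main}.

\subsection*{Examples}
(1) Let $A_{10}$ be the only component whose determinant has a prime factor $\ge5$. By \eqref{eq:symbol}, $11$ is ramified exactly for $\delta=1,3$. Let $2^j$ be the determinant of the part outside the core, and let $p\ne3$. By \eqref{eq:symbol} and \S\ref{sec:three}, the rest of the core is empty, or one of $A_2,A_5,A_8,A_{11}$ with $j$ even, or $E_6$ with $j$ odd. In the last five cases $\delta=3,6,1,3,6$. This gives the entries $10$, $10+2$, $10+8$, $11+10$ for $p=11$, and $10$, $10+5$, $10+E$ for $p=2$. For the core $A_{10}$ and $p=11$, Table~3 leaves only the type $[2]$. So $R$ is $A_{10}+D_{11}$ or $A_{10}+E_8+A_3$, with $n=44$ and $\sigma=1$.

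(2) Let $R=D_8+D_6+A_3+4A_1$. The core is empty, so $p=2$. The long block is $[2]$, so $n=4$. We have $s=4$, and $w=\chi+b$ has weight $8$. In pattern II, place $D_8$ on the points $2,1,3$, then $D_6$ on $3,4,7$, then $[2]$ on $6$, and the four blocks $[1]$ on $5,6,7,7$. Hence $c\ge3$, and $\sigma=1,2,3,4$.

\clearpage
\begin{center}\small
\textbf{Table 1: Cores.} A number $m$ means $A_m$, and $E$ means $E_6$.

For $p=3$ the components $A_2$, $E_6$ are omitted, and $x\bmod 4$ is in parentheses.
\smallskip

\begin{tabular}{|c|c|p{10.4cm}|}\hline
$p$&$\eta$&core\\\hline
19&0&18\\
&1&18+2\\\hline
17&0&16+2\\
&1&16+4, 16+5\\\hline
13&0&12+6, 12+4+2\\
&1&12, 12+2, 12+8\\\hline
11&0&10, 10+2, 10+4, 10+8, 11+10\\
&1&21, 10+10, 10+6+4, 10+6+5\\\hline
7&0&6, 13, 6+6, 10+6, 6+4+2, 6+6+4, 6+6+5, 6+6+$E$, 11+6+4\\
&1&6, 13, 20, 6+6, 8+6, 13+6, 13+8, 14+6, 6+6+2, 8+6+6, 9+6+5, 9+6+6, 9+6+$E$, 12+6+2, 13+6+2, 6+6+5+4, 6+6+6+2, 8+6+5+2\\\hline
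5&0&9, 4+2, 6+4, 9+4, 9+8, 11+4, 13+4, 14+2, 14+4, 19+2, 8+6+4, 9+4+4, 9+5+4, 4+4+4+2, 6+4+4+4\\
&1&4, 14, 9+4, 9+5, 9+6, 9+$E$, 10+4, 12+9, 17+4, 4+4+4, 8+8+4, 9+4+2, 9+8+4, 10+9+2, 12+5+4, 14+4+2, 14+5+2, 9+4+4+4, 9+6+4+2, 4+4+4+4+4\\\hline
3&0&\nil~(1,2), 4~(2), 5~(2,3), 6~(1), 9~(3), 11~(0,1), 12~(1,2), 13~(1), 14~(0), 5+4~(3), 5+5~(0,3), 6+5~(2), 8+4~(2), 9+5~(0), 11+4~(1), 11+5~(1,2), 11+6~(0), 5+5+4~(0), 5+5+5~(0,1)\\
&1&\nil~(2,3), 4~(1), 5~(0,3), 6~(3), 8~(2), 9~(2), 10~(1,2), 11~(1,2), 13~(3), 14~(3), 16~(2), 17~(2), 5+4~(2), 5+5~(0,1), 6+4~(2), 6+5~(0), 8+5~(3), 9+5~(3), 10+4~(3), 10+5~(2,3), 11+4~(0), 12+4~(2), 13+4~(2), 13+5~(0), 14+5~(0), 5+5+4~(3), 5+5+5~(1,2), 6+5+4~(3), 6+5+5~(1), 8+5+5~(0), 9+4+4~(2), 9+5+5~(0), 10+5+4~(0), 10+5+5~(0), 5+5+5+4~(0), 6+5+5+4~(0)\\\hline
2&0&\nil, 4, 5, $E$, 12, 16, 17, 19, 6+5, 6+$E$, 8+4, 8+8, 9+2, 9+6, 9+9, 11+5, 11+$E$, 11+9, 12+5, 12+$E$, 13+5, 6+6+6, 10+6+2, 11+2+2, 11+5+4, 11+$E$+4, 11+5+5, 14+2+2, 11+6+2+2\\
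&1&\nil, 2, 8, 9, 10, 11, 16, 17, 18, 5+4, $E$+4, 6+2, 6+4, 9+9, 10+5, 10+$E$, 10+9, 11+5, 11+$E$, 11+6, 12+4, 12+6, 13+2, 13+4, 14+2, 17+2, 5+5+5, $E$+5+5, $E$+$E$+5, $E$+$E$+$E$, 6+6+6, 8+5+2, 8+$E$+2, 9+4+4, 9+9+2, 10+4+2, 11+5+2, 5+5+5+5, $E$+5+5+5, 6+5+5+5\\\hline
\end{tabular}
\end{center}

\begin{center}\small
\textbf{Table 2: Triples from reductions that are not ordinary.}
\smallskip

\begin{tabular}{|l|c|c|c||l|c|c|c|}\hline
$R$&$p$&$n$&$\sigma$&$R$&$p$&$n$&$\sigma$\\\hline
$A_7{+}D_7{+}A_3{+}A_4$&5&40&1&$A_7{+}2A_3{+}8A_1$&2&8&3--5\\
$A_7{+}2D_5{+}2A_2$&3&8&1&$A_7{+}2A_3{+}A_6{+}A_2$&2&168&1--2\\
$A_7{+}D_9{+}D_5$&2&8&1--2&$2A_7{+}D_5{+}A_2$&3&12&1\\
$A_7{+}2D_5{+}D_4$&2&8&1--3&$2A_7{+}D_5{+}2A_1$&2&4&1--2\\
$A_7{+}D_7{+}A_3{+}4A_1$&2&8&1--3&$2A_7{+}A_3{+}4A_1$&2&4&1--3\\
$A_7{+}D_5{+}A_3{+}6A_1$&2&8&2--4&$2A_7{+}2A_3{+}A_1$&2&2&1--2\\
$A_7{+}2A_3{+}E_7{+}A_1$&2&8&1--2&$A_7{+}4A_3{+}A_2$&2&24&1--3\\
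$A_7{+}2A_3{+}D_6{+}2A_1$&2&8&1--3&$7A_3$&2&4&1--4\\
$A_7{+}2A_3{+}D_4{+}4A_1$&2&8&2--4&&&&\\\hline
\end{tabular}
\end{center}

\begin{center}\small
\textbf{Table 3: Types in odd characteristic.} Congruences are modulo $8$.
\smallskip

\begin{tabular}{|l|c|p{4.4cm}|p{3cm}|}\hline
long block&$s=0$&$s=1$&$s=2$\\\hline
none&any odd $k$&5.3.1, 5.3.3, 7.1.1, 7.3.1, 6.5, 10.3, 14.1, 16.1, 16.3&4.3.3.3, 8.3.3.1, 10.3.3.1, 10.6.3\\\hline
$[2]$&\nil&5.1, 3.3, 7.1, 5.3, 9.1, 7.3, 5.5, 12, 16&6.3.3, 10.3.1, 8.8\\\hline
$[6]$&\nil&1.1, 5.1, 3.3, 4, 6, 8, 10&\\\hline
$[10]$&\nil&1.1&\\\hline
$[4]$, $d'\equiv7$&\nil&5.3, 7.1, 8&3.3.1.1\\\hline
$[4]$, $d'\equiv3$&&3.1, 5.3, 7.1&8.3.1\\\hline
$[8]$, $d'\equiv7$&\nil&&\\\hline
\end{tabular}
\end{center}

\begin{center}\small
\textbf{Table 4: The least Artin invariant $t$ in characteristic $2$.}

The blocks $[1]$ are omitted; their number is determined by $r=2s+1$.

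Roman numerals are patterns, and parentheses refer to Lemma~\ref{lem:split}.
\smallskip

\begin{tabular}{|c|c|p{10.4cm}|}\hline
$s$&$t$&no long block\\\hline
3&1&6.6.6, 8.6.4, 8.6.6, 8.8, 8.8.4, 10.6, 10.6.4, 10.8, 12.6, 3.6.6, 3.8, 3.8.4, 3.10, 3.3.4, 3.3.3.4, 5.8\\
&2&6, 6.4, 8, 10.4.4, 12.4, 12.4.4, 14, 14.4, 16, 3, 3.6.4, 3.6.4.4, 3.3, 5.6.4, 5.3, 7\\
&3&4.4, 4.4.4, 3.4.4.4, 5.4.4.4\\\hline
4&1&I: 6.6.4, 6.6.4.4, 6.6.6; III: 8.6.4, 8.8, 3.3.3\\
&2&6.4.4.4, 8.4.4, 8.4.4.4, 8.6, 10.4, 10.4.4, 10.6, 12, 12.4, 14, 3.4.4, 3.4.4.4, 3.6, 3.6.4, 3.8, 3.3, 5.4.4, 5.6\\
&3&4, 4.4, 6\\\hline
5&1&4.4.4.4, 4.4.4.4.4, 6.4.4.4, 6.6.4\\
&2&I: 6.4.4, 6.6; III: 8.4, 8.4.4, 8.6, 3.4.4, 3.6; IV: 10.4\\
&3&4, 10, 12, 3.4, 5.4\\
&4&\nil\\\hline
6&1&4.4.4.4\\
&2&4.4.4~(4.4.4.4), 6.4~(6.6.4), 6.4.4~(6.4.4.4), 6.6~(6.6.4), 8.4~(8.6.4)\\
&3&III: 8, 3, 3.4; IV: 10; V: 5\\
&4&\nil\\\hline
7&1&4.4.4\\
&2&4.4~(4.4.4.4), 6.4~(6.4.4.4)\\
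&3&6~(6.4), 8~(8.4), 3~(3.4.4)\\\hline
8&2&4~(4.4.4.4), 4.4~(4.4.4.4), 6~(6.4.4.4)\\\hline
9&2&\nil~(4.4.4.4), 4~(4.4.4.4)\\\hline
10&1&\nil\\\hline
\end{tabular}
\medskip

\begin{tabular}{|c|c|p{10.4cm}|}\hline
$s$&$t$&long block $[2]$\\\hline
3&1&6.6, 6.6.6, 8.4.4, 10, 10.6, 14, 3.6, 3.6.4, 3.6.6, 3.8, 3.10, 3.3.4\\
&2&\nil, 4.4.4, 6, 3, 3.4, 3.3, 5, 5.4\\\hline
4&1&I: 4.4.4.4, 6.6, 6.6.4; II: 8.6, 3.6.4, 3.8\\
&2&6, 6.4, 8, 10, 10.4, 12, 3.4, 3.4.4, 3.6, 3.3, 5\\
&3&\nil, 4, 3\\\hline
5&1&6.4.4~(6.6.6)\\
&2&I: 4.4, 6.4; II: 8, 8.4, 3.4.4; III: 3.4; IV: 6.6, 3.6\\
&3&4, 6, 10, 3\\
&4&\nil\\\hline
6&1&4.4.4~(6.6.6)\\
&2&4.4~(6.6), 6.4~(6.4.4), 3.4~(3.6.4)\\
&3&III: 4; IV: 6; V: 8; VI: 3\\
&4&\nil\\\hline
7&2&4.4~(4.4.4), 6~(6.4.4)\\
&3&\nil~(4.4), 4~(4.4), 3~(3.4)\\\hline
8&2&\nil~(4.4.4.4), 4~(4.4.4)\\\hline
9&2&\nil~(4.4.4)\\\hline
\end{tabular}
\medskip

\begin{tabular}{|l|cc|c|ccccc|}\hline
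long block&\multicolumn{2}{c|}{$[6]$}&$[4]$, $d'\equiv7$&\multicolumn{5}{c|}{$[4]$, $d'\equiv3$}\\\hline
type&3&\nil&3&8&3, 6.4&6, 4.4&4&VI: \nil\\
$s$&3&3&3&3&3&4&5&6\\
$t$&1&2&1&1&2&2&3&3\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{A1} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{A2} M. Artin, \emph{Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{B} A. Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\mathbb P^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), 207--215.

\bibitem{BS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem{Ca} F. Catanese, \emph{A new coding theory, for normal surfaces, and ADE singularities, I}, arXiv:2508.16369.

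\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DK} I. Dolgachev and S. Kondo, \emph{A supersingular $K3$ surface in characteristic $2$ and the Leech lattice}, Int. Math. Res. Not. (2003), 1--23.

\bibitem{GM} D. Gvirtz-Chen and G. Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, arXiv:2109.03726.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{RS1} A. N. Rudakov and I. R. Shafarevich, \emph{Supersingular $K3$ surfaces over fields of characteristic $2$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 848--869.

\bibitem{RS2} A. N. Rudakov and I. R. Shafarevich, \emph{Surfaces of type $K3$ over fields of finite characteristic}, Current problems in mathematics \textbf{18} (1981), 115--207.

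\bibitem{Sc} M. Sch\"utt, \emph{Divisibilities among nodal curves}, arXiv:1706.00570.

\bibitem{S1} I. Shimada, \emph{Rational double points on supersingular $K3$ surfaces}, Math. Comp. \textbf{73} (2004), 1989--2017. Table RDP is quoted from arXiv:math/0311057.

\bibitem{S2} I. Shimada, \emph{Supersingular $K3$ surfaces in characteristic $2$ as double covers of a projective plane}, arXiv:math/0311073.

\bibitem{S3} I. Shimada, \emph{On normal $K3$ surfaces}, arXiv:math/0607450.

\bibitem{SZ} I. Shimada and D.-Q. Zhang, \emph{Dynkin diagrams of rank $20$ on supersingular $K3$ surfaces}, Sci. China Math. \textbf{58} (2015), 543--552.

\bibitem{Sh} T. Shioda, \emph{Supersingular $K3$ surfaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 564--591.

\end{thebibliography}

\end{document}
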